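\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\nlra}{\nleftrightarrow}
\newcommand{\sm}{\smallsetminus}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\title[How false is the bunkbed conjecture?]{How false is the bunkbed conjecture?\\ Maximal conditional failure and a polylogarithmic bound}
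\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gladkov, Pak and Zimin disproved the \emph{bunkbed conjecture} by a tiny margin. We show that an equivalent conditional form of the conjecture fails by a margin arbitrarily close to~$1$, on planar graphs, and with any prescribed continuous dependence on~$p$. We also prove that the original inequality holds on all graphs up to a factor polylogarithmic in the number of posts.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{bunkbed conjecture} (BBC) was posed by Kasteleyn in 1985, see \cite[Remark~5]{BKa}, and refuted by Gladkov, Pak and Zimin \cite{GPZ}. In their example the two probabilities being compared agree to thousands of decimal places. In this paper we study how badly the conjecture can fail.

Let $G=(V,E)$ be a finite connected graph, and let $T\subseteq V$ be a set of \emph{transversal} vertices. The \emph{bunkbed graph} consists of two layers, $G$ and a copy~$G'$, together with a \emph{post} $(t,t')$ for each $t\in T$. In \emph{bunkbed percolation} $\P_p$ the posts are open, and all other edges are open independently with probability~$p$.

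\begin{conj}[bunkbed conjecture]\label{conj:BB}
For all $u,v\in V$ and $0<p<1$, we have $\P_p[u\lra v]\ge \P_p[u\lra v']$.
\end{conj}

The counterexample in \cite{GPZ} is built on a hypergraph of Hollom \cite{Hol}. It is a planar graph on $7222$ vertices with $|T|=3$, and at $p=\frac12$ it violates the inequality by less than $10^{-4331}$. A computer-assisted version on $82$ vertices violates it by about $10^{-47}$. The construction was extended to the random cluster model with $0.56<q<1.43$ in \cite{ALR}. Positive results include complete graphs \cite{HL}, cactus graphs \cite{Den} and the limit $p\uparrow 1$ \cite{HKN}.

If one of $u,v$ is connected to its own copy, the layers cannot be told apart. Thus all the content of the conjecture lies in the event
$$\cN\,:=\,\{u\nlra u',\ v\nlra v'\}.$$
Indeed, exchanging the layers gives $\P_p[u\lra v,\,u\lra u']=\P_p[u\lra v',\,u\lra u']$, and on $\{v\lra v'\}$ the two events in the conjecture coincide. For $u,v\notin T$, the \emph{gap} is therefore
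\begin{equation}\label{eq:gap}
\Delta\,:=\,\P_p[u\lra v]-\P_p[u\lra v']\,=\,\P_p[\cN]\,\big(\P_p[u\lra v\mid\cN]-\P_p[u\lra v'\mid\cN]\big),
\end{equation}
and the BBC is equivalent to the same inequality conditioned on~$\cN$. Our first theorem says that this inequality fails as badly as possible.

\begin{thm}\label{thm:cond}
Let $I\subset(0,1)$ be a compact interval, let $\psi:I\to[0,1]$ be continuous, and let $\varepsilon>0$. There is a connected simple planar graph $G=(V,E)$, a subset $T\subset V$ and vertices $u,v\in V\sm T$, such that for all $p\in I$ we have:
$$\big|\P_p[u\lra v'\mid \cN]-\psi(p)\big|<\varepsilon\qquad\text{and}\qquad \big|\P_p[u\lra v\mid \cN]-(1-\psi(p))\big|<\varepsilon.$$
In particular, a single planar graph can satisfy $\P_p[u\lra v'\mid\cN]>1-\varepsilon$ and $\P_p[u\lra v\mid\cN]<\varepsilon$ for all $p\in I$.
\end{thm}

By \eqref{eq:gap}, the unconditioned gap $\Delta$ can also be given any prescribed signs on finitely many disjoint compact subintervals of $(0,1)$. The number of transversal vertices has to grow as $\varepsilon\to0$: the largest ratio of the two conditional probabilities is exponential in~$|T|$, see $\S$\ref{ss:posts}.

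The event $\cN$ is rare in these examples. Our second theorem shows that without conditioning the ratio is far smaller.

\begin{thm}\label{thm:log}
There is an absolute constant $C$, such that for every finite connected graph $G=(V,E)$, every nonempty $T\subseteq V$, all $u,v\in V$ and $0<p<1$, we have:
$$\P_p[u\lra v']\ \le\ C\log^6(2|T|)\cdot \P_p[u\lra v].$$
The same holds when the edge probabilities $p_e=p_{e'}$ depend on the edge.
\end{thm}

Standard correlation inequalities give the factor~$|T|$, see~\eqref{eq:trivial}, and we know of no better bound in the literature. We were not able to decide whether the logarithmic factor can be removed, see $\S$\ref{ss:constant}.

The two proofs are independent. In Section~\ref{s:seed} we adapt the example of \cite{GPZ} to all values of~$p$, and in Section~\ref{s:amp} we amplify it to prove Theorem~\ref{thm:cond}. In Section~\ref{s:approx} we deduce Theorem~\ref{thm:log} from a lemma on percolation in arbitrary graphs, which is proved in Sections~\ref{s:dfs} and~\ref{s:proof}. Section~\ref{s:finrem} contains final remarks.

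\section{Notation}\label{s:notation}

All graphs are finite. We identify every $t\in T$ with its copy~$t'$. For bond percolation on a graph~$\Gamma$, we write $\tau(x,y):=\P[x\lra y]$. We denote by $\Gamma-W$ the graph obtained by deleting the vertices of~$W$. For a function $\lambda$ on vertices, $\lambda(W)$ is its sum over~$W$.

We use three classical inequalities, see \cite[Ch.~2]{Gri} for the first two. For increasing events $\cA_1,\cA_2$, the \emph{Harris inequality} and the \emph{BK inequality} state that
$$\P[\cA_1\circ\cA_2]\,\le\,\P[\cA_1]\,\P[\cA_2]\,\le\,\P[\cA_1\cap\cA_2],$$
where $\circ$ denotes occurrence on disjoint sets of edges. The \emph{maximal inequality} states that $\P[\max_k Z_k\ge c]\le \E Z_0/c$ for a nonnegative supermartingale~$Z$.

\section{A counterexample for every $p$}\label{s:seed}

The pattern of transversal vertices below is due to Hollom \cite{Hol}, and the idea of replacing his hyperedges by fans is due to \cite{GPZ}. We give a short direct verification, valid for all~$p$.

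\subsection{Fans}
A \emph{fan} is a path from $b$ to $c$ with $n$ interior vertices, each joined to an apex~$a$. For $p$-percolation on one fan, let $p_{abc}$, $p_{a|b|c}$, $p_{ab|c}=p_{ac|b}$ and $\iota:=p_{a|bc}$ be the probabilities of the five partitions of $\{a,b,c\}$ into clusters. Let $\kappa:=p_{abc}\,p_{a|b|c}-p_{ab|c}^2$.

\begin{lemma}\label{l:fan}
We have $\kappa\ge \big(np(1-p)-1\big)\,\iota$.
\end{lemma}

\begin{proof}
Let $q=1-p$ and $x=pq$, so that $\iota=px^n$. The cluster of $b$ consists of $b$ and the next $i\le n$ vertices of the path with probability $qx^i$. Hence
$$r:=p_{a|b|c}+p_{ac|b}=q\sum_{i=0}^n x^i\qquad\text{and}\qquad p_{a|b|c}=q^2\sum_{i+j<n}x^{i+j}+(n+1)\,qx^n.$$
Substituting $p_{abc}=1-\iota-2r+p_{a|b|c}$ gives $\kappa=(1-\iota)\,p_{a|b|c}-r^2$. Since $q-q^2=x$ and $1-x-q^2=p$, we obtain
$$\kappa+\iota\ \ge\ p_{a|b|c}-r^2\ \ge\ nx^{n+1}-\frac{nq^2x^{n+1}}{1-x}\ =\ \frac{npx^{n+1}}{1-x}\ \ge\ nx\iota. \qedhere$$
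\end{proof}

\subsection{The seed}
Concatenate the paths of six fans into one path from $u$ to~$v$. Identify their apexes $a_1,\dots,a_6$ with $A,C,B,A,B,C$, in this order, and let $T=\{A,B,C\}$. We call the resulting graph the \emph{seed}. Drawing $A$ above the path and $B,C$ below it shows that the seed is planar, with $u$ and $v$ on the outer face.

\begin{lemma}\label{l:seed}
If $np(1-p)\ge 401$, then the seed has gap $\Delta<0$.
\end{lemma}

\begin{proof}
The two layers of a fan induce a random partition of $\{a,b,b',c,c'\}$. Let $m$ be its law, and let $\widetilde m$ be the law obtained by exchanging $c$ and~$c'$. The quantity $\chi:=\one_{u\lra v}-\one_{u\lra v'}$ is a function of the six partitions. It changes sign if we exchange $c,c'$ in one fan and exchange the layers in all later fans. Both $m$ and $\widetilde m$ are invariant under exchanging the layers, so
$$64\,\Delta=\int\chi\,d(m-\widetilde m)^{\otimes 6}.$$

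Write $b^0=b$, $b^1=b'$, and similarly for~$c$. Let $\delta_{ij}$ be the unit mass at the partition whose only nontrivial block is $\{a,b^i,c^j\}$. Outcomes in which some layer has type $a|bc$ have probability at most~$2\iota$. The other outcomes cancel in $m-\widetilde m$, unless exactly one copy of $b$ and exactly one copy of $c$ are connected to~$a$. Thus
$$m-\widetilde m=\kappa\,\eta+\rho,\qquad\text{where}\quad \eta=\sum_{i,j}(-1)^{i+j}\delta_{ij}\quad\text{and}\quad\|\rho\|_1\le4\iota.$$

Suppose the $r$-th fan is in state $(i_r,j_r)$. Then $a_r$ and $a_{r+1}$ are joined at the common end of their fans exactly when $z_r:=\one_{j_r=i_{r+1}}$ equals~$1$, and $\chi=\one_{i_1=0}\,(-1)^{j_6}\,\one_{A\lra C}$. It follows that $\int\chi\,d\eta^{\otimes6}$ is $64$ times the coefficient of $z_1\cdots z_5$ in
$$\one_{A\lra C}\,=\,z_1+(1-z_1)(z_2+z_5-z_2z_5)(z_3+z_4-z_3z_4).$$
This coefficient is $-1$. Since $\|\eta\|_1=4$, and $0<\iota\le\kappa/400$ by Lemma~\ref{l:fan}, we conclude:
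$$\Delta\ \le\ -\kappa^6+64\big((\kappa+\iota)^6-\kappa^6\big)\ \le\ -\kappa^6+0.97\,\kappa^6\ <\ 0.\qedhere$$
\end{proof}

\section{Amplification}\label{s:amp}

\subsection{Blocks}
For a graph with terminals $u,v\notin T$, define the \emph{straight} and the \emph{crossed} cut events
$$\cS:=\big\{\{u,v\}\nlra\{u',v'\}\big\},\qquad \cX:=\big\{\{u,v'\}\nlra\{u',v\}\big\},\qquad\text{and let}\quad J:=\ln\frac{\P_p[\cS]}{\P_p[\cX]}\,.$$
If both events fail, then $u\lra u'$ or $v\lra v'$. Hence $\cN=\cS\cup\cX$. When graphs are glued in parallel at $u$ and~$v$, each cut event holds if and only if it holds in every part. Therefore, $J$ is additive under such gluing.

Given a graph with terminals, attach $j$ transversal leaves to~$u$, and attach a path of length~$i$ to each of $u$ and~$v$. Take the free ends of these paths as the new terminals. We call the result the \emph{$(i,j)$-block} of the graph.

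\begin{lemma}\label{l:block}
Let $p^i\le\frac14$. The $(i,j)$-block of a graph with gap $\Delta$ satisfies
$$J=2p^{2i}(1-p^2)^j\big(\Delta+O(p^i)\big),$$
where the implied constant is absolute.
\end{lemma}

\begin{proof}
Suppose some leaf is attached by open edges in both layers. Then exchanging the two copies of the path at $u$ exchanges $\cS$ and~$\cX$, so they have equal conditional probabilities. With probability $(1-p^2)^j$ there is no such leaf, and then the leaves play no role.

Each of the four copies of the new paths is open with probability $r=p^i$. A cut event can fail only if at least two are open, so both events have probability at least $1-6r^2$. Summing over the six ways to have exactly two open paths, we get
$$\P_p[\cS]-\P_p[\cX]=(1-p^2)^j\big(2r^2\Delta+O(r^3)\big).$$
The result follows by the mean value theorem for the logarithm.
\end{proof}

\begin{lemma}\label{l:bern}
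For every $i_0$, every continuous $g\ge0$ on $I$ is a uniform limit of finite sums of functions $p^{2i}(1-p^2)^j$ with $i\ge i_0$, where repetitions are allowed.
\end{lemma}

\begin{proof}
View $g$ as a function of $x=p^2$, and extend it to a nonnegative continuous function on $[0,1]$ vanishing near~$0$. The Bernstein polynomials $\sum_i g(i/d)\binom di x^i(1-x)^{d-i}$ converge uniformly to~$g$, and for large $d$ they involve only $i\ge i_0$. Rounding the coefficients down to integers changes them by at most $(d+1)\max\{x,1-x\}^d$, which tends to $0$ uniformly for $p\in I$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cond}}
We may assume that $0<\psi<1$. Let $J_0:=\ln\frac{1-\psi}{\psi}$, and let $R\ge 2\max|J_0|$ be large. By Lemma~\ref{l:seed}, there is a seed whose gap is negative on~$I$. A single edge $uv$ has gap $p>0$.

Apply Lemma~\ref{l:bern} with large~$i_0$, to $g=R/(2|\Delta|)$ for the seed and to $g=(R+J_0)/(2p)$ for the edge. By Lemma~\ref{l:block}, we obtain blocks of the seed with $-1\le J<0$, whose values of $J$ add up to~$-R$, and blocks of the edge with $0<J\le1$, whose values add up to $R+J_0$. Both sums are accurate up to an arbitrarily small error, uniformly on~$I$. Glue all these blocks in parallel. The resulting graph $G$ is connected, simple and planar, and its $J$ is close to~$J_0$. Hence
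\begin{equation}\label{eq:ratio}
\frac{\P_p[\cX]}{\P_p[\cS]+\P_p[\cX]}=\frac1{1+e^J}\quad\text{is arbitrarily close to }\psi(p).
\end{equation}

Given $\cS$, the blocks are independent. In a block where $\cS$ holds and $\cX$ fails, we have $u\lra v$ or $u'\lra v'$. By symmetry, a block with $0<J\le 1$ fails to connect $u$ to $v$ with conditional probability at most $\frac12(1+e^{-J})\le e^{-J/4}$. Therefore, for large $R$ we have in~$G$:
$$\P_p[u\nlra v\mid\cS]\le e^{-R/10},\qquad\text{and similarly}\qquad \P_p[u\nlra v'\mid\cX]\le e^{-R/10}.$$
In particular, $\P_p[\cX\mid\cS]\le e^{-R/10}$. Now $\cN=\cS\cup\cX$, and within $\cN$ the event $u\lra v$ implies~$\cS$, while $u\lra v'$ implies~$\cX$. The theorem follows from \eqref{eq:ratio} by taking $R$ large. \qed

\section{The approximate bunkbed inequality}\label{s:approx}

\subsection{Sweeping lemma}
The following lemma says that a vertex can be replaced by a weighting of a separating set, at a polylogarithmic cost.

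\begin{lemma}\label{l:sweep}
Consider bond percolation on a connected graph $\Gamma$ with edge probabilities in $(0,1)$. Let $u\ne w$ be vertices, and let $T$ be a set of other vertices which meets every path from $u$ to~$w$. Let $\ell:=\lceil\log_2(2|T|)\rceil$. Then there are numbers $\nu_t\ge0$, such that
$$\sum_{t\in T}\nu_t\,\tau(t,w)\ge\tfrac12\,\tau(u,w)\qquad\text{and}\qquad\sum_{t\in T}\nu_t\,\tau(t,z)\le C_0\,\ell^6\,\tau(u,z)\quad\text{for all vertices }z,$$
where $C_0$ is an absolute constant.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:log}}
If $u$ or $v$ is transversal, the two probabilities are equal. Otherwise, apply Lemma~\ref{l:sweep} to the bunkbed graph, with $w=v'$ and $z=v$. Exchanging the layers gives $\tau(t,v')=\tau(t,v)$ for all $t\in T$. Thus
$$\tau(u,v')\ \le\ 2\sum_t\nu_t\,\tau(t,v')\ =\ 2\sum_t\nu_t\,\tau(t,v)\ \le\ 2C_0\,\ell^6\,\tau(u,v),$$
as desired. \qed

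\smallskip

For comparison, the BK and Harris inequalities give
\begin{equation}\label{eq:trivial}
\tau(u,v')\ \le\ \sum_t\tau(u,t)\,\tau(t,v')\ =\ \sum_t\tau(u,t)\,\tau(t,v)\ \le\ |T|\,\tau(u,v).
\end{equation}

\subsection{Heavy clusters}
The proof of Lemma~\ref{l:sweep} needs a weighted variant of Hutchcroft's universal tightness theorem \cite[$\S$2]{Hut}. We prove it by his method.

\begin{lemma}\label{l:tight}
Consider bond percolation on any graph. Let $M>0$, and let $\lambda\ge0$ be vertex weights with $\sum_{s,t}\lambda_s\lambda_t\,\tau(s,t)\le M^2/2$. Let $\Lambda_x$ be the weight of the cluster of~$x$. Then $\E\Lambda_x^2\le 67M\,\E\Lambda_x$, and for all integers $j\ge1$ we have:
\begin{equation}\label{eq:two}
\P\big[x\lra z,\ \Lambda_x\ge(2j+1)M\big]\ \le\ 2^{-j}\big(\tau(x,z)+2M^{-2}\,\E\Lambda_x\,\E\Lambda_z\big).
\end{equation}
\end{lemma}

\begin{proof}
The sum in the assumption is the expected sum of squared weights of all clusters. Hence all $\lambda_s<M$, and the event $\cH$ that some cluster has weight at least $M$ has probability at most~$\frac12$.

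Suppose $\Lambda_z\ge(2j+1)M$, and take a spanning tree of the cluster, rooted at~$z$. Choose a deepest vertex $y$ whose subtree has weight at least~$M$. Starting from $\{y\}$, add the subtrees of its children one at a time until the weight reaches~$M$. This gives a connected piece of weight in $[M,2M)$. Delete this piece from the tree, except for the vertex~$y$, and repeat. After $j$ rounds we have $j$ pieces and a remainder containing~$z$. They are edge-disjoint, and each has weight at least~$M$.

By the BK inequality, $\P[\Lambda_z\ge(2j+1)M]\le2^{-j}\,\P[\Lambda_z\ge M]$. Since $\sum_{j\ge0}(2j+3)^22^{-j}=66$, we get
$$\E\Lambda_z^2\ \le\ M\,\E\Lambda_z+66M^2\,\P[\Lambda_z\ge M]\ \le\ 67M\,\E\Lambda_z.$$
Now let $x$ lie in the cluster of~$z$. If $x$ is in the remainder, then $\{x\lra z\}$ and $j$ copies of $\cH$ occur disjointly. Otherwise $\{\Lambda_x\ge M\}$, $\{\Lambda_z\ge M\}$ and $j-1$ copies of $\cH$ occur disjointly. The BK and Markov inequalities give~\eqref{eq:two}.
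\end{proof}

\section{Depth-first search}\label{s:dfs}

In this and the next section we work in the setting of Lemma~\ref{l:sweep}. Replacing edges by several parallel edges, we assume that all edge probabilities are at most~$\frac12$. Depth-first search was used earlier to prove percolation inequalities by Gladkov \cite{Gla}.

\subsection{The search tree}
Fix an order on the edges. At time $0$ we visit~$u$. At step $k\ge1$, we take the most recently visited vertex which has an unexamined edge to an unvisited vertex, and examine the first such edge. If it is open, we visit its other end. When no such edges remain the steps are idle, and we stop at time $N:=|E(\Gamma)|$. This produces a spanning tree of the cluster of~$u$, rooted at~$u$.

Let $\cF_k$ be the history up to time~$k$, and let $W_k$ be the set of vertices visited by then, with $W_{-1}:=\varnothing$. Let $k_x$ be the time when $x$ is visited, or $\infty$ if it never is. Every visited vertex counts as its own ancestor and descendant. We write $D_x$ for the set of descendants of~$x$, and $x\wedge y$ for the last common ancestor of visited vertices $x$ and~$y$.

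Given $\cF_k$, the unexamined edges are independent and have their original probabilities. They include all edges of $\Gamma-W_{k-1}$. We use the following standard properties of the search.

\smallskip

(D1) The set $D_x$ is the cluster of $x$ in $\Gamma-W_{k_x-1}$. In particular, given $\cF_{k_x}$, the event $\{z\in D_x\}$ is increasing.

(D2) Let $R$ be a cluster of $\Gamma-W_k$ which is joined to $W_k$ by an open edge. The search enters $R$ from the latest vertex of $W_k$ having such an edge, along the first such edge, and then exhausts~$R$. For $z\in R$ we denote this vertex of $W_k$ by $a_k(z)$. It is the last ancestor of $z$ in~$W_k$.

(D3) The vertices of $W_k$ having an unexamined edge to an unvisited vertex form a chain in the ancestor order.

\smallskip

\noindent
If $z\in W_k$ or $z\nlra u$, then $a_k(z)$ is undefined and all statements ``$a_k(z)\in X$'' are false. Let $\tau_k(s,z)$ be the two-point function of the graph $\Gamma-W_k$, set to $0$ if $s$ or $z$ is in~$W_k$.

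\begin{lemma}\label{l:lca}
Let $F\ge0$ be a random variable which vanishes unless $s\lra u$, and let $F_k:=\E[F\mid\cF_k]$. Then for all $m\ge0$ and all~$z$, we have:
$$F_m\,\tau_m(s,z)\ =\ \E\Big[\sum_{y\notin W_m}F_{k_y}\,\one_{s\wedge z=y}\ \Big|\ \cF_m\Big].$$
\end{lemma}

\begin{proof}
By (D1), the vertex $s\wedge z$ is visited at step $k$ if and only if $s$ and $z$ are connected in $\Gamma-W_{k-1}$ but not in $\Gamma-W_k$. Given $\cF_k$, this has probability $\tau_{k-1}-\tau_k$, where $\tau_k=\tau_k(s,z)$. Since $F_k$ is a martingale,
$$\E\big[F_k(\tau_{k-1}-\tau_k)\mid\cF_m\big]=\E\big[F_{k-1}\tau_{k-1}-F_k\tau_k\mid\cF_m\big]\qquad\text{for }k>m.$$
Sum over $k$ and note that $F_N\tau_N=0$.
\end{proof}

\subsection{Weights}
For $t\in T$, let $\cE_t$ be the event that $w$ is visited and $t$ is the first vertex of $T$ on the tree path from $u$ to~$w$. These events partition $\{u\lra w\}$. For $X\subseteq W_k$, define
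$$f_t:=\frac{\one_{\cE_t}}{\tau(t,w)}\,,\qquad \alpha_t(k):=\E[f_t\mid\cF_k],\qquad\alpha_t^X(k):=\E\big[f_t\,\one_{a_k(t)\in X}\mid\cF_k\big].$$
Since $\cE_t$ implies $w\in D_t$, property (D1) gives $\alpha_t(k_t)\le1$. Hence
\begin{equation}\label{eq:alpha}
\alpha_t(k)\le1\quad\text{for }k\le k_t,\qquad\text{and}\qquad\alpha_t^X(k)\le\P[a_k(t)\in X\mid\cF_k].
\end{equation}

\begin{lemma}\label{l:mono}
Let a set $X\subseteq W_{k-1}$ and an increasing event $\cA$ be chosen as functions of $\cF_{k-1}$. Then $\alpha_t^X(k)\le2\,\alpha_t^X(k-1)$, and
\begin{equation}\label{eq:neg}
\E\big[\alpha_t^X(k)\,\one_\cA\mid\cF_{k-1}\big]\ \le\ \alpha_t^X(k-1)\,\P[\cA\mid\cF_{k-1}].
\end{equation}
\end{lemma}

\begin{proof}
Idle steps are trivial. Fix $\cF_{k-1}$, let $e$ be the edge examined at step~$k$, and let $y$ be its unvisited end. Take a configuration in $\cE_t\cap\{a_k(t)\in X\}$ in which $e$ is open. The cluster $R$ of $t$ in $\Gamma-W_{k-1}$ contains~$w$. It does not contain~$y$, since otherwise $t=y$ or $a_k(t)=y$. Thus closing $e$ changes no edge touching~$R$. By (D2), it does not change the tree path from $u$ to~$w$, so the new configuration is still in $\cE_t\cap\{a_k(t)\in X\}$.

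This shows that $\alpha_t^X(k)$ is a decreasing function of the state of~$e$. Its conditional mean is at most $\alpha_t^X(k-1)$, because $a_k(t)\in X$ implies $a_{k-1}(t)\in X$. The first claim follows since $e$ is closed with probability at least~$\frac12$. The second follows since $\P[\cA\mid\cF_k]$ is an increasing function of the state of~$e$.
\end{proof}

\section{Proof of Lemma~\ref{l:sweep}}\label{s:proof}

The weights $\alpha_t(0)$ satisfy $\sum_t\alpha_t(0)\,\tau(t,w)=\tau(u,w)$. By Lemma~\ref{l:lca}, the analogous sum for another target $z$ is governed by the total weight hanging off the tree path to~$z$, and we need to bound this weight. We first discard the vertices whose own path carries too much weight. We then define the best constant $K$ in the desired inequality, over all stages of the search, and bound $K$ in terms of~$\sqrt K$.

\subsection{Good vertices}
Let $\theta_i:=2^{i-\ell}$ for $0\le i\le\ell$, so that $\theta_0\le1/(2|T|)$ and $\theta_\ell=1$. For $s\in T$, let $\sigma_{s,i}$ be the first time $k\le k_s$ with $\alpha_s(k)>\theta_i$, or $\infty$ if there is none. Let $\sigma_{s,-1}:=0$. For each~$s$, the \emph{epochs} $[\sigma_{s,i-1},\sigma_{s,i})$ partition the time axis. Writing $\sigma=\sigma_{s,i}$, define
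$$\omega_{s,i}(k):=\begin{cases}3\theta_i&\text{if }k<\sigma,\\ \theta_i+\alpha_s^{W_{\sigma-1}}(k)&\text{if }k\ge\sigma.\end{cases}$$
We have $\theta_i\le\omega_{s,i}\le3$. The first part of Lemma~\ref{l:mono} gives $\omega_{s,i}(\sigma)\le3\theta_i$. Together with the second part, this shows that \eqref{eq:neg} holds with $\omega_{s,i}$ in place of~$\alpha_t^X$.

For a visited vertex~$x$, let $x[s,i]$ be its first ancestor visited in the epoch $[\sigma_{s,i-1},\sigma_{s,i})$, if there is one. For $k\ge k_x$, define the \emph{load}
$$h(x,k)\,:=\,\sum_{s,i}\omega_{s,i}(k)\,\P\big[s\in D_{x[s,i]}\mid\cF_k\big],$$
where the sum is over the pairs for which $x[s,i]$ exists.

\begin{lemma}\label{l:dom}
Let $x\in W_k$, let $s\in T$ be connected to~$u$, and let $Y$ be the set of ancestors of $y:=s\wedge x$. Then both $\alpha_s(k_y)$ and $\alpha_s^Y(k)$ are at most $\sum_i\omega_{s,i}(k)\,\one_{s\in D_{x[s,i]}}$.
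\end{lemma}

\begin{proof}
Choose $i$ with $\sigma_{s,i-1}\le k_y<\sigma_{s,i}$. Then $x[s,i]$ exists and is an ancestor of~$y$, hence of~$s$. Since $k_y\le k_s$, we have $\alpha_s(k_y)\le\theta_i$. If $k<\sigma_{s,i}$, then $\alpha_s^Y(k)\le\theta_i$ as well. If $k\ge\sigma_{s,i}$, use $Y\subseteq W_{\sigma_{s,i}-1}$.
\end{proof}

Let $L:=64\ell^2$. A visited vertex $y$ is \emph{good} if $h(x,k)\le L$ for all ancestors $x$ of $y$ and all $k_x\le k\le k_y$. Otherwise it is \emph{bad}. This is determined by $\cF_{k_y}$, and all descendants of a bad vertex are bad.

\begin{lemma}\label{l:bad}
We have $\P[w\text{ is visited and bad}\,]\le\frac14\,\tau(u,w)$.
\end{lemma}

\begin{proof}
On $\{u\lra w\}$, let $h^*$ be the maximum of $h(x,k)$ over the ancestors $x$ of $w$ and $k\ge k_x$. By Markov's inequality, it suffices to show that $\E[h^*\one_{u\lra w}]\le16\ell^2\,\tau(u,w)$. We bound the maximum of each term $(s,i)$ separately. Note that $x[s,i]=w[s,i]$ whenever the former exists.

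Let $\cI_y\in\cF_{k_y}$ be the event that $y$ is visited and $y[s,i]=y$. Then $w[s,i]=y$ if and only if $\cI_y$ holds and $w\in D_y$. Fix a history $\cF_{k_y}$ in~$\cI_y$, and let $\Q$ be the law conditioned on this history and on $\{w\in D_y\}$. By \eqref{eq:neg} with $\cA=\{s,w\in D_y\}$, the process
$$Z_k:=\omega_{s,i}(k)\,\Q[s\in D_y\mid\cF_k],\qquad k\ge k_y,$$
is a $\Q$-supermartingale. By the Harris inequality, it dominates the term $(s,i)$ of the load. Since $Z_k\le3$, integrating the maximal inequality gives
$$\E_\Q\big[\max_kZ_k\big]\ \le\ \theta_0+Z_{k_y}\ln(3/\theta_0)\ \le\ \theta_0+6\ell\,\theta_i\,\Q[s\in D_y].$$
Summing over $y$ and the histories, we see that the term $(s,i)$ contributes at most
$$\theta_0\,\tau(u,w)+6\ell\,\theta_i\,\P\big[w[s,i]\text{ exists and }s\in D_{w[s,i]}\big].$$

For $i=0$, the last probability is at most $\tau(u,w)$. For $i\ge1$, the event implies that $\rho:=\sigma_{s,i-1}$ is finite and that $s\lra w$ in $\Gamma-W_{\rho-1}$. By the maximal inequality, its probability is at most
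$$\frac{\alpha_s(0)}{\theta_{i-1}}\,\tau(s,w)=\frac{2\,\P[\cE_s]}{\theta_i}\,.$$
The sum over $s$ and $i$ is therefore at most $\big(\frac{\ell+1}2+3\ell+12\ell^2\big)\tau(u,w)\le16\ell^2\,\tau(u,w)$.
\end{proof}

\subsection{Damped weights}
We now remove the bad vertices from the weights. We also damp the weight of $t$ when it becomes likely to be bad. This will allow us to use Lemma~\ref{l:mono}, which applies only to the original weights. Define
$$g_t(k):=\P[t\text{ is good}\mid\cF_k,\ \cE_t],\qquad g^*_t(k):=\min_{j\le k}g_t(j),\qquad\varphi_t(k):=\min\big\{1,\,2^{\ell(2g_t^*(k)-1)}\big\},$$
where $g_t(k):=0$ if $\alpha_t(k)=0$. Let
$$\widehat f_t\,:=\,f_t\,\varphi_t(N)\,\one_{t\text{ is good}}\,.$$
Define $\mu_t(k)$ and $\mu_t^X(k)$ in the same way as $\alpha_t(k)$ and $\alpha_t^X(k)$, with $\widehat f_t$ in place of~$f_t$. The numbers in Lemma~\ref{l:sweep} will be $\nu_t:=\mu_t(0)$.

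\begin{lemma}\label{l:damp}
We have $\sum_t\nu_t\,\tau(t,w)\ge\frac12\tau(u,w)$. Moreover, for $t\in T\sm W_k$ we have:
\begin{equation}\label{eq:damp}
\varphi_t(k)\,\alpha_t(k)\ \le\ 4\ell\,\mu_t(k)+1/|T|.
\end{equation}
\end{lemma}

\begin{proof}
Conditioned on $\cE_t$, the process $g_t$ is a martingale in $[0,1]$, with final value $\one_{t\text{ is good}}$. If it stays above $\frac12$, then $\widehat f_t=f_t$. The maximal inequality for $1-g_t$ gives
$$\nu_t\,\tau(t,w)\ \ge\ \P[\cE_t]-2\,\P[\cE_t,\ t\text{ is bad}].$$
On $\cE_t$, if $t$ is bad then so is~$w$. The first claim now follows from Lemma~\ref{l:bad}.

Let $c:=g_t^*(k)-\frac1{2\ell}$. If $c<0$, then $\varphi_t(k)\le2^{1-\ell}\le1/|T|$, and \eqref{eq:damp} follows from~\eqref{eq:alpha}. Suppose $c\ge0$. By optional stopping, given $\cF_k$ and~$\cE_t$, the martingale $g_t$ stays above $c$ with probability at least $g_t(k)-c\ge\frac1{2\ell}$. In that case $t$ is good and $\varphi_t(N)\ge\frac12\varphi_t(k)$. This gives~\eqref{eq:damp}.
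\end{proof}

\subsection{Energy}
Call $B\subseteq W_k$ a \emph{final segment} if it consists of some vertex $x$ and all vertices of $W_k$ visited after~$x$. For such~$B$, the event $\{a_k(z)\in B\}$ says that the cluster of $z$ in $\Gamma-W_k$ has an open edge to~$B$, so it is increasing given~$\cF_k$. By \eqref{eq:alpha} and the Harris inequality,
\begin{equation}\label{eq:crude}
\sum_{s\in T}\alpha_s^B(k)\,\tau_k(s,z)\ \le\ |T|\ \P[a_k(z)\in B\mid\cF_k].
\end{equation}
Let $K\le|T|$ be the smallest nonnegative constant such that
\begin{equation}\label{eq:K}
\sum_{s\in T}\mu_s^B(k)\,\tau_k(s,z)\ \le\ K\ \P[a_k(z)\in B\mid\cF_k]
\end{equation}
for all $k\ge0$, all histories, all final segments $B$ and all~$z$.

For weights $\lambda$ on~$T$, let $\|\lambda\|_k^2:=\sum_{s,t}\lambda_s\lambda_t\,\tau_k(s,t)$. This is the expected sum of squared cluster weights in $\Gamma-W_k$. Hence $\|\cdot\|_k$ is a seminorm, and it is monotone on nonnegative weights. Let
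$$M\,:=\,10\,\ell\sqrt{KL}+2L.$$

\begin{lemma}\label{l:energy}
For all $k\ge0$, we have $\|\varphi(k)\alpha(k)\|_k^2\le M^2/2$. For every good vertex~$y$, we have $\|\mu(k_y)\|^2_{k_y-1}\le M^2/2$.
\end{lemma}

\begin{proof}
We first show that $\|\mu(k)\|_k^2\le2KL$. Outside $W_k$, we have $\mu(k)=\sum_x\mu^{\{x\}}(k)$, where the sum is over those $x\in W_k$ which give a nonzero term. We may assume that there are such~$x$. By (D3) they form a chain; let $x^*$ be the last of them. With positive probability $x^*$ acquires a good descendant after time~$k$, so $h(x^*,k)\le L$.

Let $B_x$ be the final segment starting at~$x$. By the symmetry of $\tau_k$ and by~\eqref{eq:K},
$$\|\mu(k)\|_k^2\ \le\ 2\sum_x\sum_{s,t}\mu_s^{\{x\}}(k)\,\mu_t^{B_x}(k)\,\tau_k(t,s)\ \le\ 2K\sum_s\E\Big[\sum_x\alpha_s^{\{x\}}(k)\,\one_{a_k(s)\in B_x}\ \Big|\ \cF_k\Big].$$
If $a_k(s)\in B_x$, then $x$ is an ancestor of $s$ by (D3), and hence of $s\wedge x^*$. By Lemma~\ref{l:dom}, the right hand side is at most $2K\,h(x^*,k)\le2KL$.

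Now \eqref{eq:damp} gives $\|\varphi(k)\alpha(k)\|_k\le4\ell\sqrt{2KL}+1$, which implies the first claim. For the second, let $k=k_y$. By the BK inequality,
\begin{equation}\label{eq:bk}
\tau_{k-1}(s,z)\ \le\ \tau_k(s,z)+\tau_{k-1}(s,y)\,\tau_{k-1}(y,z).
\end{equation}
By Lemma~\ref{l:dom} applied with $x=y$, we also have:
\begin{equation}\label{eq:self}
\sum_s\mu_s(k)\,\tau_{k-1}(s,y)\ \le\ \sum_s\alpha_s(k)\,\P[s\in D_y\mid\cF_k]\ \le\ h(y,k)\ \le\ L.
\end{equation}
Therefore, $\|\mu(k)\|_{k-1}^2\le2KL+L^2\le M^2/2$.
\end{proof}

\subsection{The main estimate}

\begin{lemma}\label{l:main}
We have $K\le 67M+2L+14\,\ell M+2$.
\end{lemma}

\begin{proof}
Fix a time $m\ge0$, a history $\cF_m$, a final segment $B\subseteq W_m$ and a vertex $z\notin W_m$. All probabilities in this proof are conditioned on~$\cF_m$. Let
$$U:=\{y\,:\,a_m(y)\in B\},\qquad\pi:=\P[z\in U],\qquad\lambda_s(k):=\E\big[\widehat f_s\,\one_{s\in U}\mid\cF_k\big].$$
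For a vertex $y$ visited after time~$m$, let
$$A_y\,:=\,\sum_{s\in T}\lambda_s(k_y)\,\one_{s\wedge z=y}\,.$$
By Lemma~\ref{l:lca}, the left hand side of \eqref{eq:K} at time $m$ equals $\E\sum_yA_y$.

After time~$m$, the vertices of $U$ are visited before any others. So if $y\notin U$, then $\lambda_s(k_y)=0$ for all $s\in D_y$. Thus $A_y\ne0$ implies $z\in D_y\subseteq U$. Let $A^{\rm good}$ and $A^{\rm bad}$ be the sums of $A_y$ over good and over bad $y\in U$, respectively.

\smallskip

\noindent\underline{\emph{Good vertices}}. Fix a history $\cF_{k_y}$ in which $y$ is good. We claim that
\begin{equation}\label{eq:good}
\E[A_y^2\mid\cF_{k_y}]\le67M\,\E[A_y\mid\cF_{k_y}],\qquad\E\Big[A_y\sum_{x}A_x\ \Big|\ \cF_{k_y}\Big]\le L\,\E[A_y\mid\cF_{k_y}],
\end{equation}
where $x$ ranges over the ancestors of $y$ outside $W_m\cup\{y\}$. We may assume that $z\notin W_{k_y-1}$, since otherwise $A_y=0$.

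For the first inequality, let $R$ be the cluster of $z$ in $\Gamma-W_{k_y}$, with $R=\varnothing$ if $z=y$. Reveal $R$ and the edges between $y$ and~$R$. If $z\notin D_y$, then $A_y=0$. Otherwise, $A_y$ is the $\lambda(k_y)$-weight of the cluster of $y$ in $\Gamma-(W_{k_y-1}\cup R)$, and no edge of this graph has been revealed. Since $\lambda\le\mu$, Lemmas~\ref{l:energy} and~\ref{l:tight} apply.

For the second inequality, reveal $D_y$ together with all edges of $\Gamma-W_{k_y-1}$ touching it. This determines~$A_y$. If $z\in D_y$, then $s\wedge z=s\wedge y$ for $s\notin D_y$, and Lemma~\ref{l:dom} gives
$$\sum_xA_x\ \le\ \sum_{s,i}\omega_{s,i}(k_y)\,\one_{s\in D_{y[s,i]}\sm D_y}\,.$$
For $x=y[s,i]$, the event $s\in D_x\sm D_y$ requires an open path from $x$ to $s$ in $\Gamma-(W_{k_x-1}\cup D_y)$. Such a path uses none of the newly revealed edges. Thus its conditional probability is at most $\P[s\in D_x\mid\cF_{k_y}]$. The conditional mean of $\sum_xA_x$ is therefore at most $h(y,k_y)\le L$, which proves~\eqref{eq:good}.

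Summing over~$y$, we get $\E(A^{\rm good})^2\le(67M+2L)\,\E A^{\rm good}$. Since $A^{\rm good}=0$ unless $z\in U$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Agood}
\E A^{\rm good}\ \le\ (67M+2L)\,\pi.
\end{equation}

\smallskip

\noindent\underline{\emph{Bad vertices}}. Call $x\in U$ \emph{initial} if it is bad and has no other bad ancestor in~$U$. This is determined by~$\cF_{k_x}$. The sets $D_x$ for initial $x$ partition the bad vertices of~$U$.

Fix a history $\cF_{k_x}$ in which $x$ is initial, and write $\P_x$ and $\E_x$ for the conditional law and expectation. The set $X:=B\cup(U\cap W_{k_x-1})$ is a final segment of $W_{k_x-1}$. Let $y\in D_x$ and $s\in T\sm W_{k_y-1}$. If $s$ turns out to be good and to lie in~$U$, then $s\notin D_x$, and so $a_{k_y}(s)\in X$. Since $\varphi_s$ is nonincreasing in time,
\begin{equation}\label{eq:lam}
\lambda_s(k_y)\ \le\ \varphi_s(k_x-1)\,\alpha_s^X(k_y).
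\end{equation}

Let $\cR_k$ be the event that $z\in D_x$ and $s\lra z$ in $\Gamma-W_k$. If $s\wedge z$ lies in $D_x$ and is visited at step~$k$, then $\cR_{k-1}\sm\cR_k$ occurs. For $k>k_x$, Lemma~\ref{l:mono} gives
$$\E_x\big[\alpha_s^X(k)\one_{\cR_{k-1}\sm\cR_k}\big]\ \le\ \E_x\big[\alpha_s^X(k-1)\one_{\cR_{k-1}}\big]-\E_x\big[\alpha_s^X(k)\one_{\cR_k}\big].$$
Summing these and adding the term $k=k_x$, we obtain
$$\sum_{k\ge k_x}\E_x\big[\alpha_s^X(k)\one_{\cR_{k-1}\sm\cR_k}\big]\ \le\ \alpha_s^X(k_x)\,\P_x[s,z\in D_x]\ \le\ 2\,\alpha_s^X(k_x-1)\,\P_x[s,z\in D_x].$$
Together with \eqref{eq:lam}, this shows that
\begin{equation}\label{eq:eta}
\E_x\sum_{y\in D_x}A_y\ \le\ 2\,\E_x\big[\eta(D_x)\one_{z\in D_x}\big],\qquad\text{where}\quad\eta_s:=\varphi_s(k_x-1)\,\alpha_s^X(k_x-1)\le1.
\end{equation}

By Lemma~\ref{l:energy}, we can apply \eqref{eq:two} to the weights $\eta$ on $\Gamma-W_{k_x-1}$. In its notation, $\E_x\Lambda_x\le\sum_{s\in T}\P_x[s\in D_x]$. By \eqref{eq:crude},
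$$\E_x\Lambda_z\ \le\ |T|\,\P[z\in U\mid\cF_{k_x-1}]\ \le\ |T|\,\P_x[z\in U],$$
since $\{z\in U\}$ is increasing and the edge examined at step $k_x$ is open. Using $\eta(D_x)\le|T|$, $M\ge1$ and the Harris inequality, we get
$$\E_x\big[\eta(D_x)\one_{z\in D_x}\big]\ \le\ \big((2j+1)M+2^{-j}|T|\big)\,\P_x[z\in D_x]\ +\ 2^{1-j}|T|^2\sum_{s\in T}\P_x[s\in D_x,\ z\in U].$$
Now sum over initial $x$ and average over the histories. The sets $D_x$ are disjoint subsets of~$U$, so \eqref{eq:eta} gives
$$\E A^{\rm bad}\ \le\ 2\big((2j+1)M+3\cdot2^{-j}|T|^3\big)\,\pi.$$
For $j=3\ell$ this is at most $(14\,\ell M+2)\,\pi$. Adding \eqref{eq:Agood} completes the proof.
\end{proof}

\subsection{End of the proof}
Lemma~\ref{l:main} gives $K\le84\,\ell M=840\,\ell^2\sqrt{KL}+168\,\ell L$. Since $K$ is finite and $L=64\ell^2$, it follows that $K=O(\ell^6)$.

The first inequality of Lemma~\ref{l:sweep} is proved in Lemma~\ref{l:damp}. In particular $\nu\ne0$, so the root $u$ is good. Apply \eqref{eq:bk} and \eqref{eq:self} with $y=u$, and \eqref{eq:K} with $k=0$ and $B=\{u\}$. We obtain
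$$\sum_t\nu_t\,\tau(t,z)\ \le\ \sum_t\nu_t\,\tau_0(t,z)+\tau(u,z)\sum_t\nu_t\,\tau(t,u)\ \le\ (K+L)\,\tau(u,z),$$
which is the second inequality. \qed

\section{Final remarks}\label{s:finrem}

\subsection{The number of posts}\label{ss:posts}
In contrast with Theorem~\ref{thm:log}, the extremal conditional ratio is $e^{\Theta(|T|)}$.

\begin{prop}
For all $G$, $T$ and $u,v\notin T$, we have $\P_p[u\lra v'\mid\cN]\le2^{|T|}\,\P_p[u\lra v\mid\cN]$. Conversely, for every $p$ there is a constant $c>1$ and planar graphs with arbitrarily large~$|T|$, such that $\P_p[u\lra v'\mid\cN]\ge c^{|T|}\,\P_p[u\lra v\mid\cN]$.
\end{prop}

\begin{proof}
For the second part, glue in parallel $n$ copies of one $(i,0)$-block of the seed with $J<0$. Then $|T|=3n$, and as in the proof of Theorem~\ref{thm:cond} the ratio is at least $(1-o(1))\,e^{n|J|}$.

The first part is modeled on H\"aggstr\"om's theorem for the Ising model \cite{Hag}. For $Z\subseteq T$, let $\cA_Z$ be the event that $Z\nlra T\sm Z$ in the bunkbed graph, and let $\xi_x:=\one_{x\lra Z}-\one_{x\lra T\sm Z}$. Given $\cA_Z$, the layers are independent and identically distributed, and $\xi_x$ depends only on the layer of~$x$. By a theorem of van den Berg, H\"aggstr\"om and Kahn \cite[Thm~1.5 and $\S$2]{BHK}, given that two vertex sets are not connected, any two functions which increase in the cluster of the first set and decrease in the cluster of the second are positively correlated. Hence $\E[\xi_u\xi_v\one_{\cA_Z}]\ge\E[\xi_u\xi_{v'}\one_{\cA_Z}]$.

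Summing over $Z$ gives $\E[2^r\one_{u\lra v}]\ge\E[2^r\one_{u\lra v'}]$, where $r\le|T|$ is the number of clusters meeting~$T$. As in \eqref{eq:gap}, the contributions from outside $\cN$ cancel, and the claim follows.
\end{proof}

\subsection{Random posts}
The \emph{Complete BBC} concerns percolation on all edges of $G\times K_2$, including the posts, and it is also disproved in \cite{GPZ}. Conditioning on the set of open posts, we see from Theorem~\ref{thm:log} that it holds up to a factor $C\log^6(2|V|)$, for arbitrary post probabilities.

\subsection{Related inequalities}
Lemma~\ref{l:sweep} is a gluing inequality across a separating set. The closest results we know are the Kozma--Nitzan inequality
$$\P[u\lra z]\ \ge\ \P[u\lra T]\,\min_{t\in T}\P[t\lra z],$$
conjectured in \cite{KN} and proved recently (see \cite{BR,Gou}), and the partially reversed Simon--Lieb inequality in high dimensions of Panis and Schapira \cite{PS}. We use neither. Note that our weights $\nu_t$ can have total mass much larger than~$1$, which is needed when $u$ reaches many transversal vertices.

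\subsection{A constant factor}\label{ss:constant}
We expect that $\P_p[u\lra v']\le C\,\P_p[u\lra v]$ for an absolute constant~$C$, but this remains open. In our proof, two powers of the logarithm come from Lemma~\ref{l:bad}, two from the damping in~\eqref{eq:damp}, and two from the choice $j=3\ell$ in Lemma~\ref{l:main}. By Theorem~\ref{thm:cond}, such an inequality cannot hold on $\cN$ alone, so any proof has to make use of the configurations in which $u\lra u'$ or $v\lra v'$.

\end{document}
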